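\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of minimaxity for\\ proper Bayes multiple shrinkage estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bhagwat, Strawderman and George recently proved that an estimator of a multivariate normal mean can shrink adaptively towards several targets while being both proper Bayes and minimax. We give a short proof of their main theorem. It rests on a one-line identity for the distance between two shrinkage vectors, and on the fact that a variance is at most the second moment about any point. The argument also gives more. The radius within which the component marginals are required to be superharmonic becomes smaller, and so does the rescaling needed for mixtures of Strawderman priors.
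\end{abstract}

\section{Introduction}

Let $X\sim N_d(\theta,I_d)$ with $d\ge3$, and let an estimator $\delta$ of $\theta\in\mathbf R^d$ be judged by its risk
\[
R(\theta,\delta)=\mathbf E_\theta\|\delta(X)-\theta\|^2 .
\]
The estimator $X$ is minimax and has risk $d$ everywhere, so $\delta$ is minimax exactly when its risk never exceeds $d$. Stein \cite{Stein56} and James and Stein \cite{JS} showed that $X$ can be improved by shrinking it towards a fixed target. Baranchik \cite{Bar} found a wide class of such improvements, and Strawderman \cite{Str} found proper Bayes members of this class for $d\ge5$.

To accommodate several plausible targets at once, George \cite{Geo} mixed priors centered at each of them. The resulting multiple shrinkage estimator is minimax if the component marginals are superharmonic, because this property passes to mixtures. A proper prior, however, never has a superharmonic marginal \cite{FSW}. Its marginal may have a superharmonic square root, which suffices for one target, but then the mixture argument breaks down \cite[Section 6]{GLX}. Bhagwat, Strawderman and George \cite{BSG} overcame this obstacle. Their main result \cite[Theorem 2]{BSG} shows that, under monotonicity and boundedness conditions, the components need only be superharmonic on sufficiently large balls. They expand the unbiased risk estimate over pairs of targets, and bound each cross term on an outer region by means of two cases and a chain of triangle inequalities. They then check that this region and an inner superharmonic region cover $\mathbf R^d$.

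In this paper we replace that analysis by a single comparison of every component with the one whose target is farthest from the observation. We keep from \cite{BSG} the monotonicity assumptions and the idea of using George's argument wherever it applies. The fact that mixing adds a variance term to the unbiased risk estimate goes back to \cite{Geo}; see also Leung and Barron \cite{LB}. Our contribution is the bound on this variance, which comes from Lemma \ref{lem:distance}. Apart from the minimaxity of $X$, the proof quotes only Stein's risk formula.

Section \ref{sec:single} records two facts about a single target. Section \ref{sec:multiple} proves a general minimaxity condition (Theorem \ref{thm:general}) and reads off the main theorem of \cite{BSG} (Theorem \ref{thm:BSG}). These two sections contain the whole proof. Sections \ref{sec:scale} and \ref{sec:priors} then recover the constructions of \cite{BSG}, including the proper Bayes ones, with smaller scaling constants.

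\section{Single target shrinkage estimation}\label{sec:single}

Write $p=d-2$ throughout. Let $m(x)=f(t)$ with $t=\|x\|^2$, where $f$ is positive and twice continuously differentiable on $(0,\infty)$. This covers every finite marginal density of $X$ under a spherically symmetric prior, and in that case the posterior mean is $x+\nabla\log m(x)$ \cite{Brown}. We do not require $m$ to come from a prior. Put
\[
\phi(t)=-\frac{2f'(t)}{f(t)},\qquad r(t)=t\,\phi(t),\qquad g(x)=-\nabla\log m(x)=\phi(t)\,x ,
\]
so that the estimator $x-g(x)$ has Baranchik's form $x-r(t)x/t$. As in \cite{BSG}, we work under the condition
\begin{equation}\label{eq:mono}
r\ge0,\qquad r\text{ is non-decreasing},\qquad \phi(t)=r(t)/t\text{ is non-increasing}.
\end{equation}

We use Stein's formula \cite[Theorem 1]{Stein81} in the following form. Let $M$ be positive and twice continuously differentiable off a finite subset of $\mathbf R^d$, and let $G=-\nabla\log M$ and $\delta(x)=x-G(x)$. If $\|G\|^2$ and the first partial derivatives of $G$ are integrable under $N_d(\theta,I_d)$, then
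\begin{equation}\label{eq:stein}
R(\theta,\delta)-d=\mathbf E_\theta\,\hat\Delta\delta(X),\qquad
\hat\Delta\delta=\frac{2\nabla^2M}{M}-\|G\|^2=\frac{4\nabla^2\sqrt M}{\sqrt M}.
\end{equation}

The first fact we need is the usual radial Laplacian. Since $\nabla m=-mg$, $\|g\|^2=\phi r$ and $\dv g=d\phi+2t\phi'=p\phi+2r'$,
\begin{equation}\label{eq:laplace}
\frac{\nabla^2m}{m}=\|g\|^2-\dv g=\phi\,(r-p)-2r' .
\end{equation}
The second says that $g$ varies slowly.

\begin{lemma}\label{lem:distance}
Assume \eqref{eq:mono}. For non-zero $u,v\in\mathbf R^d$ with $s=\|u\|^2$ and $t=\|v\|^2$,
\[
\|g(u)-g(v)\|^2\le\phi(s)\phi(t)\,\|u-v\|^2 .
\]
\end{lemma}

\begin{proof}
On expanding the squares, the terms in $u^\top v$ cancel. The left side minus the right side is therefore
\[
\phi(s)^2s+\phi(t)^2t-\phi(s)\phi(t)(s+t)=\{\phi(s)-\phi(t)\}\{r(s)-r(t)\},
\]
which is non-positive because $\phi$ and $r$ are monotone in opposite directions.
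\end{proof}

For constant $r$ the lemma is an equality, the classical distance formula for inversion in a sphere.

\section{Minimax multiple shrinkage estimation}\label{sec:multiple}

Fix targets $\theta_1,\dots,\theta_k$ and positive weights $w_1,\dots,w_k$ with sum one, and let $D=\max_{i,j}\|\theta_i-\theta_j\|^2$. The mixture $m_*(x)=\sum_iw_i\,m(x-\theta_i)$ defines the multiple shrinkage estimator
\begin{equation}\label{eq:estimator}
\delta_*(x)=x+\nabla\log m_*(x)=x-g_*,\qquad g_*=\sum_{i=1}^kq_i\,g_i ,
\end{equation}
where $g_i=g(x-\theta_i)$ and the weights $q_i=w_i\,m(x-\theta_i)/m_*(x)$ sum to one. We abbreviate $t_i=\|x-\theta_i\|^2$, $r_i=r(t_i)$ and $\phi_i=\phi(t_i)$.

\begin{theorem}\label{thm:general}
Assume \eqref{eq:mono}, and suppose that for each $t>0$,
\begin{equation}\label{eq:key}
r(t)\le p\qquad\text{or}\qquad r(t)+D\phi(t)\le2p .
\end{equation}
Then $\hat\Delta\delta_*\le0$ off the targets, and $\delta_*$ is minimax.
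\end{theorem}

\begin{proof}
Fix $x\notin\{\theta_1,\dots,\theta_k\}$. By the linearity of the Laplacian, \eqref{eq:laplace} and $r'\ge0$,
\begin{equation}\label{eq:start}
\hat\Delta\delta_*(x)\le2\sum_iq_i\phi_i(r_i-p)-\|g_*\|^2 .
\end{equation}
Let $\theta_j$ be a target farthest from $x$, so that $r_i\le r_j$ for all $i$. If $r_j\le p$, every term on the right is non-positive. Otherwise $r_j+D\phi_j\le2p$. The variance of the $g_i$ under the weights $q_i$ is at most their second moment about $g_j$, so $\|g_i\|^2=\phi_ir_i$ and Lemma \ref{lem:distance} give
\[
\sum_iq_i\phi_ir_i-\|g_*\|^2\le\sum_iq_i\|g_i-g_j\|^2\le D\phi_j\sum_iq_i\phi_i .
\]
Substituting this in \eqref{eq:start},
\[
\hat\Delta\delta_*(x)\le\sum_iq_i\phi_i\,(r_i+D\phi_j-2p)\le0 .
\]

Minimaxity now follows from \eqref{eq:stein}, once its integrability condition is checked. We have $r\le2p$ by \eqref{eq:key}, and $t\phi'=r'-\phi\in[-\phi,0]$ by \eqref{eq:mono}. Hence $\|g_i\|^2$ and the first partial derivatives of $g_i$ are bounded by a constant times $1/t_i$. As $\nabla q_i=q_i(g_*-g_i)$, the corresponding quantities for $g_*$ are bounded by a constant times $\sum_i1/t_i$, which has finite expectation for $d\ge3$.
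\end{proof}

Condition \eqref{eq:key} can be written as the single bound
\begin{equation}\label{eq:envelope}
r(t)\le(d-2)\max\Bigl\{1,\ \frac{2t}{t+D}\Bigr\}.
\end{equation}
This is Baranchik's bound $2(d-2)$ when $D=0$, and it decreases to the superharmonic bound $d-2$ as $D\to\infty$. The main theorem of \cite{BSG} is a special case.

\begin{theorem}[Bhagwat, Strawderman and George]\label{thm:BSG}
Assume \eqref{eq:mono} and $r\le b$, where $d-2<b<2(d-2)$. Then $\delta_*$ is minimax if $r(t)\le d-2$ for all $t\le s_0$, where
\begin{equation}\label{eq:old}
\sqrt{s_0}\ge\sqrt D\Bigl(1+\frac1\rho\Bigr)\quad\text{for some}\quad 0<\rho\le\frac{2(d-2)-b}{2b-2(d-2)} .
\end{equation}
\end{theorem}

\begin{proof}
We verify \eqref{eq:key}, which is immediate if $D=0$. Let $D>0$. Since $1+1/\rho\ge b/(2p-b)>1$ and $b>p$, condition \eqref{eq:old} implies
\begin{equation}\label{eq:new}
s_0\ge\frac{pD}{2p-b}.
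\end{equation}
For $t\le s_0$ we are given $r(t)\le p$. For $t>s_0$ we have $\phi(t)\le\phi(s_0)\le p/s_0$, and so $r(t)+D\phi(t)\le b+pD/s_0\le2p$.
\end{proof}

The proof shows that \eqref{eq:old} can be replaced by the weaker condition \eqref{eq:new}. The smallest $s_0$ allowed by \eqref{eq:old} is $b^2D/(2p-b)^2$, so the required $s_0$ is reduced by the factor $b^2/\{p(2p-b)\}>1$. We also have no need for the restriction $\rho<1$, under which the outer region in \cite{BSG} is defined.

\section{Rescaled marginals}\label{sec:scale}

Following \cite{BSG}, one meets these conditions by passing from $f$ to $f_a(t)=a^{-d/2}f(t/a)$ with $a>0$. This changes $r(t)$ into $r(t/a)$, and preserves both \eqref{eq:mono} and the bound $r\le b$. Let $\delta_{*a}$ denote the estimator \eqref{eq:estimator} built from $f_a$. Taking $s_0=at^\star$ in \eqref{eq:new} gives the following sharpening of \cite[Theorem 3]{BSG}.

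\begin{theorem}\label{thm:scale}
Assume \eqref{eq:mono} and $r\le b$ with $p<b<2p$, and let $t^\star>0$ satisfy $r(t^\star)\le p$. Then $\delta_{*a}$ is minimax whenever
\[
a\ge\frac{D}{t^\star}\cdot\frac{p}{2p-b}.
\]
\end{theorem}

\begin{example}[A pseudo-Bayes estimator]
For $f(t)=(1+t)^{-b/2}$, considered in \cite[Example 1]{BSG}, we have $r(t/a)=bt/(t+a)$. This satisfies \eqref{eq:mono} and \eqref{eq:envelope} when $0<b\le2p$ and $a\ge D$, so $\delta_{*a}$ is then minimax by Theorem \ref{thm:general}. The endpoint $b=2p$, which Theorem \ref{thm:BSG} excludes, is allowed here.
\end{example}

\section{Proper Bayes estimators under normal variance mixtures}\label{sec:priors}

For a probability density $h$ on $(0,1)$ and $a\ge1$, let $\pi_a$ be the proper prior used in \cite{BSG},
\[
\theta\mid\lambda\sim N_d\bigl(0,(a/\lambda-1)I_d\bigr),\qquad\lambda\sim h .
\]
Its marginal is $f_a(\|x\|^2)$, where
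\[
f(t)=(2\pi)^{-d/2}\int_0^1\lambda^{d/2}e^{-\lambda t/2}h(\lambda)\,d\lambda .
\]
Thus $\delta_{*a}$ is the Bayes estimator under the proper prior $\sum_iw_i\,\pi_a(\theta-\theta_i)$.

The next lemma is \cite[Lemma 6]{BSG} without its endpoint conditions and its integrability condition on $\ell$. Conditions of this type, and likelihood ratio arguments for them, are standard for a single target \cite{Faith,FSW}. We include a proof to keep the construction self-contained.

\begin{lemma}\label{lem:mixture}
Let $h$ be positive and locally absolutely continuous. Suppose that $\ell(\lambda)=-\lambda h'(\lambda)/h(\lambda)$ agrees almost everywhere with a non-decreasing function bounded below by $A$. Then $A<1$, condition \eqref{eq:mono} holds, and $r(t)\le\min\{t,\ d+2-2A\}$.
\end{lemma}

\begin{proof}
The function $\lambda^Ah(\lambda)$ is non-increasing and $h$ is integrable, so $A<1$. Under the density proportional to $\lambda^{d/2}e^{-\lambda t/2}h(\lambda)$, we have $\phi(t)=\mathbf E\lambda\in(0,1)$ and $\phi'(t)=-\tfrac12\operatorname{Var}\lambda\le0$. Hence $r(t)\le t$, and $r(t)$ is the mean of $t\lambda$, whose density is
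\[
\psi_t(y)\propto y^{d/2}e^{-y/2}h(y/t)\,\mathbf 1\{0<y<t\}.
\]
Reweighting a density by a non-increasing function cannot raise its mean. For $s<t$, the ratio $\psi_s/\psi_t$ has logarithmic derivative $\{\ell(y/t)-\ell(y/s)\}/y\le0$ almost everywhere on $(0,s)$, and it vanishes on $[s,t)$. So $r(s)\le r(t)$. The ratio of $\psi_t$ to the $\chi^2_{d+2-2A}$ density is proportional to $y^Ah(y/t)\mathbf 1\{y<t\}$, which is also non-increasing. So $r(t)\le d+2-2A$.
\end{proof}

We can now apply Theorem \ref{thm:scale} with $b=d+2-2A$, for which $2p-b=d-6+2A$. The choice $t^\star=p$ is always available because $r(t)\le t$. This yields a sharpening of \cite[Theorem 4]{BSG}.

\begin{theorem}\label{thm:proper}
Let $h$ be as in Lemma \ref{lem:mixture} with $d-6+2A>0$, and let $t^\star>0$ satisfy $r(t^\star)\le d-2$. Then $\delta_{*a}$ is proper Bayes and minimax whenever
\[
a\ge\max\Bigl\{1,\ \frac{D}{t^\star}\cdot\frac{d-2}{d-6+2A}\Bigr\}.
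\]
In particular, $a\ge\max\{1,\ D/(d-6+2A)\}$ suffices.
\end{theorem}

\begin{example}[Strawderman priors]
For $h(\lambda)=(1-\alpha)\lambda^{-\alpha}$ we have $\ell\equiv\alpha$. Hence $\delta_{*a}$ is proper Bayes and minimax when
\[
3-\frac d2<\alpha<1\qquad\text{and}\qquad a\ge\max\Bigl\{1,\ \frac{D}{d-6+2\alpha}\Bigr\}.
\]
For instance, $\alpha=3/4$ and $a=\max\{1,2D\}$ work in every dimension $d\ge5$, for any finite set of targets and any weights.
\end{example}

\section{Concluding remarks}

The proof identifies the cost of using several targets as the variance of the shrinkage vectors. By Lemma \ref{lem:distance}, this cost is covered by adding $D\phi(t)$ to $r(t)$ in Baranchik's condition. A term of this form is really present. For two equally weighted targets and a point $x$ at squared distance $t$ from both, $\|g_*\|^2=\phi(t)^2(t-D/4)$, and \eqref{eq:laplace} gives exactly
\[
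\hat\Delta\delta_*(x)=\phi(t)\Bigl\{r(t)+\frac D4\,\phi(t)-2p\Bigr\}-4r'(t).
\]
At such points our variance argument loses only the factor $4$ in $D$ and the derivative term. Our conditions nevertheless remain only sufficient, and we have not determined the smallest scaling for which a given mixture is minimax.

\begin{thebibliography}{99}

\bibitem{Bar} A.~J. Baranchik. A family of minimax estimators of the mean of a multivariate normal distribution. \emph{Ann. Math. Statist.}, 41:642--645, 1970.

\bibitem{BSG} P.~Bhagwat, W.~E. Strawderman, and E.~I. George. Proper Bayes minimax multiple shrinkage estimation. arXiv:2607.23717, 2026.

\bibitem{Brown} L.~D. Brown. Admissible estimators, recurrent diffusions, and insoluble boundary value problems. \emph{Ann. Math. Statist.}, 42:855--903, 1971.

\bibitem{Faith} R.~E. Faith. Minimax Bayes estimators of a multivariate normal mean. \emph{J. Multivariate Anal.}, 8:372--379, 1978.

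\bibitem{FSW} D.~Fourdrinier, W.~E. Strawderman, and M.~T. Wells. On the construction of Bayes minimax estimators. \emph{Ann. Statist.}, 26:660--671, 1998.

\bibitem{Geo} E.~I. George. Minimax multiple shrinkage estimation. \emph{Ann. Statist.}, 14:188--205, 1986.

\bibitem{GLX} E.~I. George, F.~Liang, and X.~Xu. From minimax shrinkage estimation to minimax shrinkage prediction. \emph{Statist. Sci.}, 27:82--94, 2012.

\bibitem{JS} W.~James and C.~Stein. Estimation with quadratic loss. In \emph{Proc. Fourth Berkeley Symp. Math. Statist. Probab.}, volume~1, pages 361--379, 1961.

\bibitem{LB} G.~Leung and A.~R. Barron. Information theory and mixing least-squares regressions. \emph{IEEE Trans. Inform. Theory}, 52:3396--3410, 2006.

\bibitem{Stein56} C.~Stein. Inadmissibility of the usual estimator for the mean of a multivariate normal distribution. In \emph{Proc. Third Berkeley Symp. Math. Statist. Probab.}, volume~1, pages 197--206, 1956.

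\bibitem{Stein81} C.~Stein. Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.}, 9:1135--1151, 1981.

\bibitem{Str} W.~E. Strawderman. Proper Bayes minimax estimators of the multivariate normal mean. \emph{Ann. Math. Statist.}, 42:385--388, 1971.

\end{thebibliography}

\end{document}
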